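# A short proof that the optimal exponential search follows the separatrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baryshnikov and Zharnitsky showed that the optimal one-sided search for an exponentially distributed object follows the unstable separatrix of an area-preserving map. We prove this by one monotone iteration and one telescoping inequality, without computer assistance. The proof also shows that the separatrix is concave and analytic, that it gives exactly two candidates for the first step, and that the larger candidate generates the unique optimal plan.

## 1. The theorem

An object is hidden on the half-line, and lies beyond $x$ with probability $e^{-x}$. A *plan* is a sequence $0=x_0<x_1<x_2<\cdots$ tending to infinity. The searcher makes excursions of lengths $x_1,x_2,\dots$ until one of them covers the object. The expected cost is
$$E(\mathbf x)=\sum_{k\ge0}x_{k+1}e^{-x_k}.$$
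Setting the partial derivatives equal to zero gives the *variational recursion*
$$x_{k+1}=e^{x_k-x_{k-1}}\qquad(k\ge1).\tag{1}$$
In the coordinates $(y,z)=(x_k,\,x_k-x_{k-1})$, this is the map
$$R(y,z)=(e^z,\ e^z-y).$$

The *monotonicity region* $M$ is the set of $(y,z)\in\mathbb R^2$ for which the solution of (1) with $x_0=y-z$ and $x_1=y$ is strictly increasing. It lies in the half-plane $z>0$. Its boundary in that half-plane is the *separatrix* $S$. Solutions with $x_0=0$ and $x_1=t>0$ start on the *initial ray* $\{(t,t):t>0\}$.

**Theorem.**

**(a)** The separatrix is the graph $z=\phi(y)$ of an increasing, concave, real-analytic bijection $\phi:(y_*,\infty)\to(0,\infty)$, where $0<y_*<1$. The region $M$ is $\{z>0,\ y\le\phi^{-1}(z)\}$, and $R(S)\subset S$. For $y>1$,
$$\phi(y-\phi(y))=\ln y,\qquad 0<\phi(y)-\ln y<1,\qquad 0<\phi'(y)<\min\Big(1,\frac1{y-1}\Big).$$
The separatrix is unstable: at $(y,\phi(y))$ with $y>1$, the map $R$ multiplies infinitesimal vertical distances from $S$ by $1/\phi'(y)>1$.

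**(b)** The initial ray meets $S$ at exactly two points, with parameters $t_-<t_+$. The point $(t,t)$ lies in $M$ exactly when $t\in(0,t_-]\cup[t_+,\infty)$.

**(c)** There is exactly one optimal plan. It is the solution of (1) with $x_0=0$ and $x_1=t_+$. In particular, its whole orbit lies on $S$.

### Previous work

The connection between such recursions and Hamiltonian chaos was observed by Baryshnikov, Coffman, Jelenković, Momčilović and Rubenstein [2]. The existence of the separatrix, and the fact that the optimal plan follows it, form the main result of Baryshnikov and Zharnitsky [3]. Their argument has four parts:

1. a compactness proof that a minimizer exists;
2. a contraction argument that constructs $\phi$ on $[4,\infty)$;
3. a second contraction argument, in $C^1$, that proves smoothness;
4. an invariant cone field that excludes minima in the interior of $M$.

The fourth part uses computer simulation to show that the iterated initial ray enters the cone field. The number of intersections in (b) and the choice between them are also obtained numerically, with $t_+\approx0.7465$ and cost about $2.3645$. Analyticity of $\phi$ is mentioned there as a possibility.

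Among later works, Aupy et al. [1] study costs of this form in job scheduling and characterize optimal sequences up to their first term. Heinonen [4] obtains the asymptotics of the turning points in the symmetric two-sided problem. I know of no other proof of the separatrix theorem.

### What is new

The proof in Sections 2–4 replaces all four parts above. We solve a single functional equation by monotone iteration, and use its solution to bound the cost of every plan from below. Existence, uniqueness and the location of the optimum all come from the equality case. Analyticity, concavity, the exact count in (b) and the optimality of $t_+$ follow from the same argument.

The techniques are classical. We iterate between a subsolution and a supersolution, and then apply the verification argument of dynamic programming, known in the calculus of variations as calibration.

Beyond calculus, the proof uses only **Vitali's theorem** [5, §5.21]: if a uniformly bounded sequence of holomorphic functions on a domain converges on a set with an accumulation point in that domain, then it converges locally uniformly to a holomorphic function.

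## 2. The next-point function

Recursion (1) can be written as $x_{k+1}=x_k+\ln x_{k+2}$. A rule $x_{k+1}=g(x_k)$ therefore produces solutions if
$$g(a)=a+\ln g(g(a)).\tag{2}$$
Let $I=(1,\infty)$. For $u:I\to I$, define $Tu:I\to I$ by $Tu(a)=a+\ln u(u(a))$. Put
$$g_0(a)=a,\qquad g_{n+1}=Tg_n.$$

**Lemma 1.** The functions $g_n$ increase to a concave, real-analytic solution $g$ of (2) on $I$, and
$$a+\ln a\le g(a)\le\tfrac43(a+1),\qquad 1\le g'(a)<g(a).\tag{3}$$
The function $\psi(a)=a-\ln g(a)$ is convex, has positive derivative, and satisfies $\psi(g(a))=a$.

*Proof.* On nondecreasing functions, $T$ preserves monotonicity, concavity and pointwise order. Clearly $g_0\le Tg_0$. The function $G(a)=\frac43(a+1)$ satisfies $g_0\le G$. Using $\ln\frac{16}3<\frac74$ and $\ln s\le s-1$, we get
$$TG(a)=a+\ln\frac{16}{3}+\ln\frac{4a+7}{12}\le a+\frac74+\frac{4a+7}{12}-1=G(a).$$
Hence the $g_n$ increase to a nondecreasing concave function $g\le G$.

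The principal logarithm has positive real part on the half-plane $\Omega=\{\operatorname{Re}a>1\}$. By induction, the same iteration therefore defines holomorphic maps $g_n:\Omega\to\Omega$. Apply Vitali's theorem to the functions $1/g_n$, which are bounded by $1$. It shows that $g$ is real-analytic on $I$ and that the convergence is locally uniform there. Passing to the limit gives (2). In turn, (2) gives $g(a)\ge a+\ln a$, $g'\ge1$ and $\psi(g(a))=a$.

Since $\ln g$ is concave, $\psi$ is convex. With $b=g(a)>a>1$, it follows that
$$\frac1{g'(a)}=\psi'(b)\ge\frac{\psi(b)-\psi(a)}{b-a}=\frac{\ln b}{b-a}>\frac{\ln b}{b-1}>\frac1b.$$
Thus $g'<g$, which is equivalent to $\psi'>0$. ∎

## 3. The optimal plan

For $a>1$, define
$$V(a)=\int_a^\infty g(s)e^{-s}\,ds=\int_a^\infty e^{-\psi(s)}\,ds.$$

**Lemma 2.** For all $a,b>1$,
$$be^{-a}\ge V(a)-V(b),$$
with equality exactly when $b=g(a)$.

*Proof.* The difference $\Delta(a,b)=be^{-a}-V(a)+V(b)$ has partial derivatives
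$$\partial_a\Delta=(g(a)-b)e^{-a},\qquad \partial_b\Delta=e^{-a}-e^{-\psi(b)}.$$
Both vanish on the curve $b=g(a)$, so $\Delta$ is constant on that curve. Letting $a\to\infty$ and using (3) shows that the constant is $0$. Finally, $\partial_b\Delta$ has the sign of $\psi(b)-a$, which is the sign of $b-g(a)$. ∎

### Reduction to one variable

We first discard small points, by a variant of an observation in [3]. If $0\le a<b\le1$, then
$$be^{-a}\ge b(1-a)\ge b-a,$$
and the first inequality is strict when $a>0$. Suppose a plan has at least two points in $(0,1]$, and let $x_m$ be the last of them. Telescoping gives
$$\sum_{k<m}x_{k+1}e^{-x_k}>x_m.\tag{4}$$
Deleting the positive points before $x_m$ thus strictly lowers any finite cost. So it suffices to consider plans with $x_2>1$.

Put $w=x_2$. The inequality $e^s\ge1+s$ gives
$$x_1+we^{-x_1}\ge1+\ln w,$$
with equality exactly when $x_1=\ln w$. Apply Lemma 2 to all the remaining terms of the cost and telescope:
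$$E(\mathbf x)\ge W(w):=1+\ln w+V(w).\tag{5}$$
Equality holds exactly for the sequence
$$P(w)=\big(0,\ \ln w,\ w,\ g(w),\ g(g(w)),\ \dots\big).$$
By (3), this is a plan for every $w>1$. It remains to minimize $W$ on $I$.

### Minimizing $W$

The derivative $W'(w)=1/w-e^{-\psi(w)}$ has the sign of
$$D(w)=\psi(w)-\ln w.$$
The function $D$ is strictly convex. Let $\rho=g(1+)$. By (3), we have $1\le\rho\le\frac83<e$, and
$$D(1+)=1-\ln\rho>0,\qquad D(w)\to\infty\quad(w\to\infty).$$

The equality case of Lemma 2 gives, as $w\downarrow1$,
$$W(w)-W(g(w))=g(w)e^{-w}-\ln\frac{g(w)}w\ \longrightarrow\ \frac\rho e-\ln\rho>0.\tag{6}$$
The last inequality holds because $\rho\ne e$. Since $W(1+)$ is finite, (6) implies both $\rho>1$ and
$$\inf_I W<W(1+).\tag{7}$$

By (7), $D$ is negative somewhere. Being strictly convex and positive near both ends of $I$, it has exactly two zeros $w_-<w_+$. Hence $W$ strictly increases on $(1,w_-]$, strictly decreases on $[w_-,w_+]$, and strictly increases on $[w_+,\infty)$. By (7) again, $w_+$ is its unique global minimizer.

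**Therefore $P(w_+)$ is the unique optimal plan.**

## 4. The separatrix

**Lemma 3.** Let $(x_k)$ solve (1) with $x_0<x_1$, so that $x_2>1$. Then $(x_k)$ is strictly increasing if and only if $x_1\le\psi(x_2)$.

*Proof.* Whenever $k\ge2$ and $x_k>1$, recursion (1) gives
$$h_k:=\psi(x_k)-x_{k-1}=\ln\frac{x_{k+1}}{g(x_k)}.\tag{8}$$
If $h_k\ge0$, then $x_{k+1}\ge g(x_k)>x_k$ and $h_{k+1}\ge\psi(g(x_k))-x_k=0$. Thus $h_2\ge0$ implies
$$x_1\le\psi(x_2)<x_2<x_3<\cdots.$$

Conversely, suppose the solution is increasing. We claim that $x_{k+1}\ge g_n(x_k)$ for all $k\ge2$ and $n\ge0$. This is clear for $n=0$. If it holds for $n$, then
$$x_{k+1}=x_k+\ln x_{k+2}\ge x_k+\ln g_n(g_n(x_k))=g_{n+1}(x_k).$$
Letting $n\to\infty$ gives $x_3\ge g(x_2)$, that is, $h_2\ge0$. ∎

**Proof of the Theorem.**

(a) Lemma 3 says that
$$M=\{z>0,\ y\le\psi(e^z)\},\qquad\text{so}\qquad S=\{(\psi(w),\ln w):w>1\}.$$
By Lemma 1, $\psi$ is an increasing convex analytic diffeomorphism of $I$ onto $(y_*,\infty)$, where $y_*=1-\ln\rho\in(0,1)$. Thus $S$ is the graph of $\phi=\ln\circ\,\psi^{-1}$, which is increasing, concave and analytic.

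For $y>1$ we have $\psi^{-1}(y)=g(y)$, so $\phi(y)=\ln g(y)$. This gives the functional equation and the invariance of $S$:
$$\phi(y-\phi(y))=\phi(\psi(y))=\ln y,\qquad R(\psi(w),\ln w)=(w,\phi(w)).$$
The bounds on $\phi$ follow from $y<g(y)<ey$. Those on $\phi'=g'/g$ follow from (3) and the concavity bound $g'(y)\le(g(y)-\rho)/(y-1)$.

For $z>0$, the height of $R(y,z)$ above $S$ is
$$e^z-y-\phi(e^z)=\psi(e^z)-y=\phi^{-1}(z)-y.$$
Its $z$-derivative at $z=\phi(y)$ is $1/\phi'(y)$. This proves the instability statement.

(b) For $t>0$, the point $(t,t)$ lies in $M$ exactly when $D(e^t)\ge0$, and on $S$ exactly when $D(e^t)=0$. So (b) holds with $t_\pm=\ln w_\pm$.

(c) The optimal plan $P(w_+)$ has $x_1=t_+$. It satisfies (1) for $k=1$ by definition, for $k=2$ because $D(w_+)=0$, and for $k\ge3$ by (2). Its orbit starts on $S$ by (b) and stays there by (a). ∎

**Remark 1.** The optimum is unchanged in the wider classes of plans considered in [3]. An excursion that does not exceed all earlier ones is wasted and can be deleted. If infinitely many points accumulate at $0$, inequality (4) still holds by the same telescoping, so such a plan is not optimal.

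**Remark 2.** Equations (2) and (3) give $g(y)=y+O(\ln y)$. Substituting this into (2) gives $g(y)=y+\ln y+O(\ln y/y)$. We recover the expansion from [3]:
$$\phi(y)=\ln y+\frac{\ln y}{y}+O\Big(\frac{\ln^2y}{y^2}\Big).$$

## 5. Complement: the cost increases away from the separatrix

An intermediate step in [3] is the monotonicity of the cost along the two admissible pieces of the initial ray. Our proof did not need this. For completeness, we prove it as well, again without simulation.

**Proposition.** Let $E(t)$ be the cost of the solution of (1) with $x_0=0$ and $x_1=t$. Then $E$ is finite and strictly decreasing on $(0,t_-]$, and finite and strictly increasing on $[t_+,\infty)$.

*Proof.* Finiteness follows from $x_{k+1}e^{-x_k}=e^{-x_{k-1}}$ and $x_{k+1}\ge x_k+\ln x_2$.

Let a dot denote $-d/dt$ on $(0,t_-)$ and $d/dt$ on $(t_+,\infty)$. On these intervals $h_2=D(e^t)>0$. For $k\ge2$, convexity of $\psi$ and (8) give
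$$h_{k+1}=\psi(x_{k+1})-\psi(g(x_k))\ge\frac{g(x_k)}{g'(x_k)}(e^{h_k}-1)\ge(x_k-1)h_k.$$
Thus all $h_k$ are positive, and $\sum e^{-h_k}<\infty$.

Consider the condition
$$(C_k):\qquad \dot x_k>0,\quad \dot h_k\ge0.$$
If it holds, differentiating $x_{k+1}=g(x_k)e^{h_k}$ gives
$$\dot x_{k+1}\ge e^{h_k}g'(x_k)\dot x_k\ge e^{h_k}\dot x_k.\tag{9}$$
Since $\psi'(x_{k+1})\ge1/g'(x_k)$, we also get $\dot h_{k+1}=\psi'(x_{k+1})\dot x_{k+1}-\dot x_k\ge0$. So $(C_k)$ implies $(C_{k+1})$.

On $(t_+,\infty)$, condition $(C_2)$ holds because $D'>0$ beyond $w_+$.

On $(0,t_-)$ we verify $(C_4)$. First we show that $w_-<3/2$. Take the solution with $x_0=0$ and $x_2=3/2$. Since $e^{3/2}<9/2$, it has $d:=x_3-x_2\in(0,3/2)$. Convexity of the exponential on $[0,3/2]$ gives
$$x_4=e^d<2d+\tfrac32=x_3+d.$$
Hence $x_5<e^d=x_4$, and part (b) gives $w_-<3/2<w_+$.

For $t<t_-$ we therefore have $1<x_2<3/2$ and $x_3=e^{x_2}/x_2<3$. Consequently
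$$\dot x_3=-x_3(x_2-1)<0,\qquad \dot x_4=x_4\big(x_2-x_3(x_2-1)\big)>x_4(3-2x_2)>0.$$
Then $\dot h_4=\psi'(x_4)\dot x_4-\dot x_3>0$, so $(C_4)$ holds. Thus (9) is valid for all $k\ge4$ on both intervals.

As in [3], differentiate the partial sums $E_N=\sum_{k<N}x_{k+1}e^{-x_k}$. Recursion (1) gives
$$\dot E_N=e^{-x_{N-1}}\dot x_N,\qquad \dot E_{k+2}=\Big(1-\frac{\dot x_k}{\dot x_{k+1}}\Big)\dot E_{k+1}.$$
For $k\ge4$, the factor in parentheses lies in $[1-e^{-h_k},1)$. Since $\sum e^{-h_k}<\infty$, the sequence $(\dot E_N)_{N\ge5}$ decreases pointwise to a strictly positive limit. Integrate over any compact subinterval of $(0,t_-]$ or $[t_+,\infty)$. Dominated convergence, with bound $\dot E_5$, gives the claimed strict monotonicity. ∎

## References

[1] G. Aupy, A. Gainaru, V. Honoré, P. Raghavan, Y. Robert and H. Sun, *Reservation strategies for stochastic jobs*, Proc. IEEE IPDPS, 2019. Extended version: Inria Research Report 9211.

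[2] Y. Baryshnikov, E. Coffman, P. Jelenković, P. Momčilović and D. Rubenstein, *Flood search under the California split rule*, Operations Research Letters 32 (2004), no. 3.

[3] Y. Baryshnikov and V. Zharnitsky, *Search on the brink of chaos*, arXiv:1108.2498 (2011). All comparisons above refer to the arXiv version.

[4] R. A. Heinonen, *Asymptotics of solutions to the linear search problem*, arXiv:2602.20991 (2026).

[5] E. C. Titchmarsh, *The Theory of Functions*, 2nd ed., Oxford University Press, 1939.
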